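\documentclass[12pt]{amsart}

\usepackage[marginratio=1:1,scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\sfC}{\mathsf C}
\newcommand{\frake}{\mathfrak e}
\newcommand{\frakf}{\mathfrak f}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\trace}{Tr}
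\DeclareMathOperator{\rank}{rk}

\title{$P=W$ via one Hecke operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the perverse and Chern filtrations agree on the cohomology of the moduli space of stable Higgs bundles of coprime rank and degree, and on that of the moduli spaces of parabolic Higgs bundles with full flags and generic weights. This yields the $P=W$ conjecture in both cases. We compute a single Hecke operator to leading order and conclude by a trace inequality. The main inputs are the relative Hard Lefschetz theorem and the results of Markman and Shende on tautological classes. We use no $W$-algebra, no support theorem and no curious Hard Lefschetz theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $P=W$ conjecture}
Fix a smooth connected projective complex curve $C$ of genus $g\geq 2$, with canonical bundle $K$. For coprime integers $r>0$ and $d$, let $M=M_{r,d}$ be the moduli space of stable Higgs bundles $(E,\theta\colon E\to E\otimes K)$ of rank $r$ and degree $d$. It is smooth of dimension $2N$, where $N=(g-1)r^2+1$. Its cohomology carries three filtrations.
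\begin{itemize}
\item The Hitchin map defines the \emph{perverse filtration} $P_\bullet$, which we index symmetrically about $0$.
\item Non-abelian Hodge theory \cite{Sim92} identifies $M$, as a manifold, with a twisted character variety $M^\Betti$. This gives the \emph{weight filtration} $W_\bullet$.
\item The K\"unneth components of the $n$-th Chern character of the normalized universal bundle are the \emph{tautological classes} of weight $n$. Their products of total weight at most $k$ span the $k$-th step $\sfC_k$ of the \emph{Chern filtration}.
\end{itemize}
De Cataldo, Hausel and Migliorini \cite{dCHM} conjectured that $P_m=W_{2(m+N)}$. By Markman \cite{Mar} and Shende \cite{She} one has $W_{2k}=\sfC_k$, so the conjecture is equivalent to the first part of the following theorem.

\begin{thm*}[$P=C$]
For every integer $m$ we have
\[
P_mH^*(M_{r,d})=\sfC_{m+N}H^*(M_{r,d}).
\]
The same holds for the moduli spaces of stable parabolic Higgs bundles with full flags along a reduced divisor $D$, of any rank and degree and for generic weights, with $N$ replaced by $N_D=N+|D|\binom r2$. Here the eigenvalues of the residues may be left free, or fixed at any value.
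\end{thm*}

\begin{cor*}
The $P=W$ conjecture holds for $M_{r,d}$ and for the moduli spaces of parabolic Higgs bundles as above with nilpotent residues.
\end{cor*}

These results are due to Hausel, Mellit, Minets and Schiffmann \cite{HMMS} and, for $M_{r,d}$, independently to Maulik and Shen \cite{MS}. The purpose of this paper is to prove them more simply.

The proof in \cite{HMMS} lets a $W$-algebra of Hecke operators act on cohomology, degenerates it in several steps to extract an $\liesl_2$-triple, and then compares perverse filtrations along a chain of moduli spaces. The proof in \cite{MS} rests on a support theorem, global Springer theory and vanishing cycles. That of Maulik, Shen and Yin \cite{MSY} rests on Fourier transforms for compactified Jacobians. The last two also need Mellit's curious Hard Lefschetz theorem \cite{Mel19}.

Recently Su \cite{Su} proved $P=W$ for generic character varieties of all reductive groups by means of a single lowering operator $F$. His criterion requires curious Hard Lefschetz and an exact relation $[[F,E],E]=-2E$ with the Lefschetz operator $E$. He bounds the perverse degree of $F$ by an analytic degeneration from flat connections to Higgs fields.

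\subsection{The strategy}
Let $\frake\in H^2(M)$ be the class of the determinant of cohomology, suitably normalized. It is relatively ample for the Hitchin map. We construct an operator $\frakf$ which lowers both $P_\bullet$ and $\sfC_\bullet$ by two, and such that $[\frake,\frakf]$ acts on $\Gr^\sfC_k$ by $k-N$. We need no relation beyond this leading term. Indeed, Shende's theorem makes $\frake$ homogeneous for a splitting of $\sfC_\bullet$, and a comparison of traces then forces the two filtrations to agree (Lemma~\ref{lem:trace}).

To construct $\frakf$, we let the Higgs field have simple poles with generic residues. Then there are no invariant subbundles, so modifications cannot destroy stability. We modify the bundle downwards at a moving point and upwards at a fixed point. The leading term of the resulting operator comes from the push-forward formula for a projective bundle (Section~\ref{sec:hecke}).

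This correspondence is an algebraic cycle over the Hitchin base. Its closure therefore acts for all values of the residues, and it lowers the perverse filtration for dimension reasons. Finally, a push-pull along a flag bundle carries the operator to $M$. Since we move the operator from one space to another, we never have to prove that the perverse filtrations of two spaces agree.

\subsection{Some remarks}
(1) The closest earlier works are \cite{HMMS} and \cite{Su}. From \cite{HMMS} we take the principle that Hecke correspondences control the perverse filtration because they preserve the Hitchin map. The passage to generic residues and the maps $A$ and $B$ of Section~\ref{ssec:classical} are also taken from there. Up to normalization, our operator is their $X_{p,i}^{-1}T_0(1)$, and Lemmas~\ref{lem:push} and~\ref{lem:pull} amount to the first terms of their formulas for it. Comparing the filtrations through one common lowering operator, and placing that operator between $A$ and $B$, are features of \cite{Su}. Cycles are specialized from generic to nilpotent residues in \cite{MSY2}. In rank one, $\frakf$ is the Pontryagin product with the curve in its Jacobian, studied by Polishchuk \cite{Pol}. Our contribution is Lemma~\ref{lem:trace}, which asks only for leading terms, and the short argument that it makes possible.

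(2) No statement of \cite{HMMS} or \cite{Su} is used. The external results we need are stated in Theorem~\ref{thm:RHL} and Section~\ref{sec:higgs}. For $M_{r,d}$, the parabolic versions of the theorems of Markman and Shende are not needed. Curious Hard Lefschetz follows from the corollary.

(3) We do not recover the action of the Lie algebra $\CH_2$ constructed in \cite{HMMS}. Also, unlike \cite{HMMS}, we use the character variety already in the proof of $P=C$, through the splitting of $\sfC_\bullet$.

(4) In genus at most one, $M_{r,d}$ is empty, a point or $T^*C$, and the statements for it are immediate.

\section{Topological prerequisites}

Cohomology has complex coefficients. The three filtrations are defined over $\mathbb Q$, so nothing is lost. Smooth varieties are of pure dimension.

\subsection{Perverse filtration}
Let $X$ be a smooth variety with a projective morphism $\chi\colon X\to\BA$. Put $\mathcal K_X=R\chi_*\BC_X[\dim X]$, and let $P_iH^*(X)$ be the image of the hypercohomology of ${}^p\tau_{\leq i}\mathcal K_X$ in $H^*(X)$. Composing $\chi$ with a finite map, such as a closed embedding, does not change this filtration. The decomposition theorem and the relative Hard Lefschetz theorem give the following.

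\begin{thm}[\cite{BBD,dCM}]\label{thm:RHL}
If $\eta\in H^2(X)$ is a relatively ample class, then $\eta P_i\subset P_{i+2}$, and $\eta^i\colon\Gr^P_{-i}H^*(X)\to\Gr^P_iH^*(X)$ is an isomorphism for all $i\geq0$.
\end{thm}

\subsection{Correspondences}
Let $X$ and $X'$ be smooth and projective over $\BA$. We say that a map $H^*(X)\to H^*(X')$ has \emph{relative degree} $j$ if it is induced by a morphism $\mathcal K_X\to\mathcal K_{X'}[j]$. Such a map sends $P_i$ into $P_{i+j}$, by functoriality of truncation. Relative degrees add under composition. If $f\colon X\to X'$ is a morphism over $\BA$, then the pullback $f^*$ and the Gysin map $f_*$ both have relative degree $\dim X'-\dim X$.

\begin{lem}\label{lem:closure}
Let $Y\subset X$ be the preimage of an open subset of $\BA$. Let $\pi,\rho\colon Z\to Y$ be morphisms with $\pi$ proper and $\chi\pi=\chi\rho$, and let $[Z]$ be an algebraic cycle class on $Z$ of dimension $\dim X+1$. Then there is an operator $\frakf$ on $H^*(X)$ of relative degree $-2$ such that
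\[
\frakf(a)|_Y=\pi_*\bigl(\rho^*(a|_Y)\cap[Z]\bigr).
\]
If $X'\subset X$ is smooth and is the preimage of a closed subvariety of $\BA$, then there is an operator $\frakf'$ on $H^*(X')$ of relative degree $-2$ with $\frakf'(a|_{X'})=\frakf(a)|_{X'}$.
\end{lem}

\begin{proof}
Push $[Z]$ forward along the proper map $(\pi,\rho)\colon Z\to Y\times_\BA Y$. By the projection formula and linearity, we may assume that $Z$ is an irreducible subvariety of $Y\times_\BA Y$ of dimension $\dim X+1$, with its fundamental class. Resolve the singularities of its closure in $X\times_\BA X$, and let $\wt\pi,\wt\rho$ be the two maps from the resolution to $X$. Both $\wt\rho^*$ and $\wt\pi_*$ have relative degree $-1$, and we take $\frakf=\wt\pi_*\wt\rho^*$. For the last claim, restrict the morphism $\mathcal K_X\to\mathcal K_X[-2]$ to the closed subvariety and apply proper base change.
\end{proof}

\section{Comparing two Lefschetz structures}

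\begin{lem}\label{lem:trace}
Let $H$ be a finite-dimensional complex vector space with two finite increasing filtrations $P_\bullet$ and $Q_\bullet$. Let $e,f$ be endomorphisms of $H$ with
\[
eP_k\subset P_{k+2},\qquad eQ_k\subset Q_{k+2},\qquad fP_k\subset P_{k-2},\qquad fQ_k\subset Q_{k-2}
\]
for all $k$. Assume that
\begin{enumerate}
\item[(a)] $e^k\colon\Gr^P_{-k}H\to\Gr^P_kH$ is an isomorphism for all $k\geq0$;
\item[(b)] $[e,f]$ acts on $\Gr^Q_kH$ as multiplication by $k$;
\item[(c)] $Q_\bullet$ is split by a grading of $H$ for which $e$ is homogeneous of degree $2$.
\end{enumerate}
Then $P_\bullet=Q_\bullet$.
\end{lem}

\begin{proof}
Consider the bigraded space $G=\bigoplus G_{i,k}$, where
\[
G_{i,k}=(P_i\cap Q_k)/(P_{i-1}\cap Q_k+P_i\cap Q_{k-1}).
\]
Let $h_P$ and $h_Q$ act on $G_{i,k}$ by $i$ and $k$ respectively. The operators $e$ and $f$ act on $G$ with bidegrees $(2,2)$ and $(-2,-2)$, and $[e,f]=h_Q$ there by (b). For both $h=h_P$ and $h=h_Q$ we have, on $G$,
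\[
\trace(hh_Q)=\trace(h[e,f])=\trace([h,e]f)=2\trace(ef).
\]
Hence $\trace(h_Ph_Q)=\trace h_Q^2$, and so
\begin{equation}\label{eq:variance}
\sum_{i,k}(i-k)^2\dim G_{i,k}=\trace h_P^2-\trace h_Q^2.
\end{equation}

The two traces on the right can be computed on $\Gr^PH$ and $\Gr^QH$. By (a) and (b), each of these spaces is a representation of $\liesl_2$ in which $e$ is the raising operator and the grading is by weight. In the irreducible representation of highest weight $m$, the squares of the weights add up to
\[
\frac{m(m+1)(m+2)}3=2\sum_{j=1}^m j(m+1-j)=2\sum_{j\geq1}j\rank e^j.
\]
So the right side of \eqref{eq:variance} equals
\[
2\sum_{j\geq1}j\Bigl(\rank(e^j\mid\Gr^PH)-\rank(e^j\mid\Gr^QH)\Bigr).
\]
Passing to an associated graded space cannot increase the rank of a map. Together with (c), this gives
\[
\rank(e^j\mid\Gr^PH)\leq\rank(e^j\mid H)=\rank(e^j\mid\Gr^QH).
\]
Thus \eqref{eq:variance} is at most $0$, and $G_{i,k}=0$ for $i\neq k$. Any two filtrations of $H$ are split by a common bigrading, so $P_\bullet=Q_\bullet$.
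\end{proof}

\section{Higgs bundles}\label{sec:higgs}

This section fixes notation and collects the known results that we use.

\subsection{Moduli spaces}
Let $D\subset C$ be a finite nonempty set, and let $r>0$ and $d$ be arbitrary. A \emph{parabolic Higgs bundle} consists of a vector bundle $E$ of rank $r$ and degree $d$, a map $\theta\colon E\to E\otimes K(D)$, and for each $p\in D$ a full flag in $E_p$ preserved by $\res_p\theta$. Fix generic parabolic weights, meaning that no proper subbundle can have the same parabolic slope as $E$. Let $\CM$ be the moduli space of stable parabolic Higgs bundles. The eigenvalues of the residues on the successive quotients of the flags define a map
\[
\nu\colon\CM\to V=\Bigl\{\mu=(\mu_{p,i})_{p\in D,\,1\leq i\leq r}\ :\ \sum_{p,i}\mu_{p,i}=0\Bigr\}.
\]
Put $\CM_\mu=\nu^{-1}(\mu)$, so that $\CM_0$ is the locus of nilpotent residues. The Hitchin map
\[
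\chi\colon\CM\to\BA=V\times\bigoplus_{i=1}^rH^0\bigl(C,K(D)^{\otimes i}\bigr)
\]
records $\nu$ and the characteristic polynomial of $\theta$. Each $\CM_\mu$ is the preimage of a closed subvariety of $\BA$. We regard the Hitchin base of $M$ as a closed subvariety of $\{0\}\times\bigoplus_iH^0(C,K(D)^{\otimes i})$.

The following facts are standard; see \cite{Nit,Sim94} for $M$ and \cite{Yok93,Yok95,LL} for $\CM$. The spaces $M$ and $\CM$ are smooth and quasi-projective, and their Hitchin maps are projective. The map $\nu$ is smooth, with fibers of dimension $2N_D$. Both spaces carry universal families, unique up to a line bundle on the moduli space. (For $\CM$ this holds in every degree because the flags are full.) We write $\CE$ for the universal bundle and $L_{p,i}$ for the successive quotients of the universal flags.

\begin{prop}[\cite{HRV}]\label{prop:restriction}
For every $\mu\in V$, the restriction $H^*(\CM)\to H^*(\CM_\mu)$ is an isomorphism.
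\end{prop}

\begin{proof}
Let $\ell\subset V$ be a line through $0$ and $\mu$. Scaling $\theta$ makes $\CM$, $\nu^{-1}(\ell)$ and $\CM_0$ smooth semiprojective varieties with the same core $\chi^{-1}(0)$. So all three have the cohomology of the core \cite[Theorem~1.3.1]{HRV}. For a smooth equivariant map from a smooth semiprojective variety to a line of positive weight, restriction to any fiber is an isomorphism in cohomology \cite[Corollary~1.3.3 and its proof]{HRV}. Apply this to $\nu^{-1}(\ell)\to\ell$.
\end{proof}

\subsection{The tautological classes}
Let $X$ be $M$ or a subvariety of $\CM$. Let $\omega\in H^2(C)$ be the class of a point, and put $\lambda=\frac1rc_1(\CE|_{X\times\mathrm{pt}})$. For $n\geq0$ and homogeneous $\gamma\in H^*(C)$, define
\[
\psi_n(\gamma)=n!\int_C\bigl(\ch(\CE)e^{-\lambda}\bigr)_n\,\gamma,\qquad y_{p,i}=c_1(L_{p,i})-\lambda,
\]
where $(\,\cdot\,)_n$ is the component of degree $2n$. The classes $y_{p,i}$ are absent when $X=M$. None of these classes depends on the choice of universal family. We have
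\begin{equation}\label{eq:low}
\psi_0(\gamma)=r\int_C\gamma,\qquad\psi_1(1)=d,\qquad\psi_1(\omega)=0,\qquad\sum_iy_{p,i}=0.
\end{equation}

We call $\psi_n(\gamma)$, for $n\geq1$, a \emph{generator of weight $n$}, and $y_{p,i}$ a generator of weight $1$. Let $\sfC_k=\sfC_k(X)\subset H^*(X)$ be the span of the monomials in the generators of total weight at most $k$. Thus $\sfC_0$ consists of the scalars and $\sfC_k=0$ for $k<0$.

Let $x_1,\dots,x_r$ be the formal Chern roots of $\CE$, each shifted by $-\lambda$. Then $\psi_n(\gamma)=\int_C\sum_ix_i^n\gamma$. Hence every symmetric polynomial of degree $n$ in the $x_i$ has its K\"unneth components in $\sfC_n$. In particular, using Chern classes in place of Chern characters gives the same filtration.

By \eqref{eq:low}, the space $\sfC_1\cap H^2(X)$ is spanned by the $y_{p,i}$. It is zero for $X=M$. Put
\[
\frake=-\tfrac12\psi_2(1)\in\sfC_2\cap H^2(X).
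\]

\begin{prop}\label{prop:ample}
The class $\frake$ is relatively ample on $M$. On $\CM$, some class in $\frake+(\sfC_1\cap H^2)$ is relatively ample.
\end{prop}

\begin{proof}
This is the usual ampleness of the determinant line bundle. Simpson's construction \cite{Sim94} polarizes the moduli space of semistable Higgs bundles, twisted by any line bundle, by a determinant of cohomology. By Grothendieck--Riemann--Roch, its class on any family is a positive multiple of $\frake$.

For $\CM$, move the weights within their chamber to make them rational. The orbifold correspondence \cite{Bis} then gives a finite map from $\CM$ to a moduli space of semistable twisted Higgs bundles on a ramified Galois cover of $C$. The bundle on the cover is the pullback of $\CE$, modified along the flags, so its class in $K$-theory differs from that pullback by multiples of the $L_{p,i}$ supported at points. The polarization therefore pulls back to a positive multiple of $\frake$ plus a combination of the $y_{p,i}$.
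\end{proof}

\subsection{The weight filtration}
For $X=M$ or $X=\CM_0$, let $X^\Betti$ be the character variety that corresponds to $X$ under non-abelian Hodge theory \cite{Sim92,Sim90}. We identify their cohomology rings.

\begin{thm}[Markman, Shende]\label{thm:taut}
Let $X=M$ or $X=\CM_0$. The tautological classes generate the ring $H^*(X)$. The mixed Hodge structure on $H^*(X^\Betti)$ is of Hodge--Tate type, and $W_{2k}=W_{2k+1}=\sfC_k$.
\end{thm}

For $M$ this is \cite{Mar} and \cite{She}; see \cite[Section~0.3]{dCMS} for the formulation with normalized classes. For the parabolic version see \cite{LL}, \cite{Mel19} and \cite[Theorems~4.1 and~4.2]{Mel25}.

Let $F^\bullet$ be the Hodge filtration of $X^\Betti$. In a Hodge--Tate structure the subspaces $W_{2k}\cap F^k$ split $W_\bullet$, and both filtrations are multiplicative. So
\begin{equation}\label{eq:splitting}
H^*(X)=\bigoplus_k\,W_{2k}\cap F^k
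\end{equation}
is a ring grading which splits $\sfC_\bullet$ and is compatible with the cohomological degree.

\section{Hecke correspondences}\label{sec:hecke}

\begin{defn}
Let $X$ be one of $M$, $\CM$, $\CM_\mu$. A \emph{lowering operator with center $c$} is an operator $\frakf$ on $H^*(X)$ of relative degree $-2$ such that, for all $k$ and all $a\in\sfC_k$,
\[
\frakf(a)\in\sfC_{k-2},\qquad[\frake,\frakf](a)\equiv(k-c)\,a\pmod{\sfC_{k-1}}.
\]
\end{defn}

\begin{thm}\label{thm:lowering}
The spaces $\CM$ and $\CM_\mu$, $\mu\in V$, have lowering operators with center $N_D$.
\end{thm}

The proof occupies the rest of this section. It does not use Theorem~\ref{thm:taut}.

\subsection{Generic residues}
Call $\mu\in V$ \emph{generic} if $\mu_{p,i}\neq\mu_{p,j}$ for $i\neq j$, and $\sum_p\sum_{i\in I_p}\mu_{p,i}\neq0$ whenever the subsets $I_p\subset\{1,\dots,r\}$ all have the same size $s$ with $0<s<r$. The generic points form a dense open subset of $V$. Let $Y\subset\CM$ be its preimage. By Proposition~\ref{prop:restriction}, the restriction $H^*(\CM)\to H^*(Y)$ is injective.

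Suppose that the residues of a pair $(E,\theta)$ have generic eigenvalues $\mu$. Then $E$ has no proper nonzero invariant subbundle, since the trace of $\theta$ on it would violate the residue theorem. So stability is automatic. The flags are determined by $\mu$, because each $E_p$ is the direct sum of its eigenlines. Hence $Y$ is the moduli space of \emph{all} triples $(E,\theta,\mu)$ of rank $r$ and degree $d$ in which $\mu$ is generic and lists the eigenvalues of the residues. On $Y$ we have $\CE_p=\bigoplus_iL_{p,i}$.

\subsection{The correspondence}
Let $\BP\to Y\times C$ be the bundle of one-dimensional quotients of $\CE$, with tautological sequence $0\to S\to\CE\to U\to0$. The composition
\[
S\to\CE\xrightarrow{\ \theta\ }\CE\otimes K(D)\to U\otimes K(D)
\]
is a section of the bundle $S^\vee\otimes U\otimes K(D)$, of rank $r-1$. Let $Z$ be its zero scheme, and $[Z]$ its localized top Chern class \cite[Section~14.1]{Ful}. This is a cycle class on $Z$ of dimension $\dim Y+1$. Let $\pi\colon Z\to Y$ and $t\colon Z\to C$ be the projections, and write
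\[
\pi_!(b)=\pi_*(b\cap[Z])\in H^{*-2}(Y)\qquad\text{for }b\in H^*(Z).
\]
The map $\pi_!$ is $H^*(Y)$-linear. We omit $\pi^*$ from the notation, and put $\bar\gamma=t^*\gamma$ and $u=c_1(U)-\lambda$.

Over a point of $Y\times\{p\}$ with $p\in D$, our section is the vector field on $\BP^{r-1}$ induced by $\res_p\theta$. As the eigenvalues are distinct, it has $r$ simple zeros, namely the projections $\CE_p\to L_{p,i}$. Hence near $t^{-1}(p)$ the scheme $Z$ is \'etale over $Y\times C$, and $[Z]$ is its fundamental class. The fiber $t^{-1}(p)$ is a disjoint union of Cartier divisors $Z_{p,i}$, each mapped isomorphically onto $Y$ by $\pi$. Their normal bundles are trivial, since they are components of a fiber of $t$. Put $z_{p,i}=c_1(\CO(Z_{p,i}))$. Identifying $Z_{p,i}$ with $Y$, we get
\begin{equation}\label{eq:sections}
\pi_!(z_{p,i}\,b)=b|_{Z_{p,i}},\qquad u|_{Z_{p,i}}=y_{p,i},\qquad z_{q,j}|_{Z_{p,i}}=0,\qquad\bar\gamma|_{Z_{p,i}}=\gamma_0,
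\end{equation}
where $\gamma_0\in\BC$ is the degree zero part of $\gamma$.

We now define a second map $\rho\colon Z\to Y$. Let $\Gamma\subset Z\times C$ be the graph of $t$, and define a vector bundle $\CE'$ on $Z\times C$ by
\[
0\to\CE'\to\CE\to U\otimes\CO_\Gamma\to0.
\]
By the definition of $Z$, the Higgs field preserves $\CE'$. For $p\in D$ the sequence stays exact on $Z\times\{p\}$, because $t^{-1}(p)$ is a Cartier divisor. So
\[
\CE'_p=\bigoplus_iL'_{p,i},\qquad L'_{p,i}=L_{p,i}(-Z_{p,i}),
\]
and the residue acts on $L'_{p,i}$ by $\mu_{p,i}$.

The bundle $\CE'$ has degree $d-1$. To restore the degree, fix $p_0\in D$, and abbreviate $y_0=y_{p_0,1}$ and $z_0=z_{p_0,1}$. Let $\CE''\supset\CE'$ be the sheaf of sections with at most a simple pole at $p_0$, in the direction of $L'_{p_0,1}$. It is a vector bundle of degree $d$ and is preserved by $\theta$. In a local frame of $\CE'$ that diagonalizes the residue at $p_0$, passing to $\CE''$ divides the first vector by a local coordinate. This leaves the residue triangular with the same diagonal. So the residues of $\CE''$ have eigenvalues $\mu_{p,i}$, and their eigenlines are isomorphic to the $L'_{p,i}$.

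The family $\CE''$ therefore defines a morphism $\rho\colon Z\to Y$. Modifications do not change the characteristic polynomial, so $\chi\rho=\chi\pi$. Our Hecke operator is
\[
T=\pi_!\rho^*\colon H^*(Y)\to H^{*-2}(Y).
\]

\subsection{The action on tautological classes}
Let $\sfC_k(Z)\subset H^*(Z)$ be the span of the products $a\,u^jb$, where $a\in\sfC_{k-j}(Y)$ and $b$ lies in the subalgebra generated by the $\bar\gamma$ and the $z_{p,i}$. This filtration is multiplicative.

\begin{lem}\label{lem:push}
We have $\pi_!\,\sfC_k(Z)\subset\sfC_k(Y)$ and $\pi_!(u^n\bar\gamma)\equiv\psi_n(\gamma)\pmod{\sfC_{n-1}(Y)}$. Moreover
\[
\pi_!(1)=0,\qquad\pi_!(\bar\omega)=r,\qquad\pi_!(u\bar\omega)=0,\qquad\pi_!(u)=d+\tbinom r2(2g-2+|D|).
\]
\end{lem}

\begin{proof}
Put $\kappa=c_1(K(D))=(2g-2+|D|)\,\omega$. The image of $[Z]$ in $\BP$ is the Euler class of $S^\vee\otimes U\otimes K(D)$. The push-forward formula for a projective bundle, together with $\kappa^2=0$, gives
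\[
\pi_!(u^n\bar\gamma)=\int_C\sum_ix_i^n\prod_{j\neq i}\frac{x_i-x_j+\kappa}{x_i-x_j}\,\gamma
=\psi_n(\gamma)+\int_C\sum_{i<j}\frac{x_i^n-x_j^n}{x_i-x_j}\,\kappa\gamma.
\]
The last sum is a symmetric polynomial of degree $n-1$. This proves the congruence and, by \eqref{eq:low}, the four values. It also proves the inclusion for products that contain no $z_{p,i}$. For the other products the inclusion follows from \eqref{eq:sections}.
\end{proof}

For $a\in H^*(Y)$ put $\delta a=\rho^*a-a\in H^*(Z)$.

\begin{lem}\label{lem:pull}
For $n\geq1$ we have
\begin{align}
\delta\psi_n(\gamma)&\equiv n\Bigl(\tfrac1r\bar\omega\,\psi_{n-1}(\gamma)-u^{n-1}\bar\gamma+\gamma_0\,y_0^{n-1}\Bigr)\pmod{\sfC_{n-2}(Z)},\label{eq:dpsi}\\
\delta y_{p,i}&=\tfrac1r\bar\omega-z_{p,i},\label{eq:dy}\\
\delta\frake&=u-y_0+z_0+\bigl(g-1-\tfrac dr\bigr)\bar\omega.\label{eq:de}
\end{align}
In particular, $\delta a\in\sfC_{n-1}(Z)$ for each generator $a$ of weight $n$.
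\end{lem}

\begin{proof}
The pullbacks of the tautological classes by $\rho$ are the tautological classes of the family $\CE''$. For this family $\lambda$ is replaced by $\lambda-\bar\omega/r$. Since its eigenlines are $L_{p,i}(-Z_{p,i})$, we obtain \eqref{eq:dy}.

We have $\ch\CO_\Gamma=1-e^{-[\Gamma]}=[\Gamma]\,(1+(g-1)\bar\omega)$. The quotient $\CE''/\CE'$ is isomorphic to the line bundle $L'_{p_0,1}$ placed on $Z\times\{p_0\}$. Hence, on $Z\times C$,
\[
(\rho\times\mathrm{id})^*\bigl(\ch(\CE)e^{-\lambda}\bigr)
=e^{\bar\omega/r}\Bigl(\ch(\CE)e^{-\lambda}-e^u\,[\Gamma]\bigl(1+(g-1)\bar\omega\bigr)+e^{y_0-z_0}\,\omega\Bigr).
\]
Take the component of degree $2n$, multiply by $n!\,\gamma$ and integrate over $C$, using $\int_C[\Gamma]\gamma=\bar\gamma$ and $\int_C\omega\gamma=\gamma_0$. The classes $\bar\omega$, $\bar\gamma$ and $z_0$ have weight zero, and the terms not displayed in \eqref{eq:dpsi} have weight at most $n-2$. For $n=2$ and $\gamma=1$, the complete result is
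\[
\tfrac12\rho^*\psi_2(1)=\tfrac12\psi_2(1)-u-(g-1)\bar\omega+y_0-z_0+\tfrac dr\bar\omega,
\]
which is \eqref{eq:de}.
\end{proof}

\begin{prop}\label{prop:T}
If $m\in\sfC_k(Y)$, then $T(m)\in\sfC_{k-2}(Y)$ and
\[
\frake\,T(m)-T(\frake\,m)\equiv(k-N_D)\,m\pmod{\sfC_{k-1}(Y)}.
\]
\end{prop}

\begin{proof}
Put $v=\delta\frake\in\sfC_1(Z)$. By \eqref{eq:de}, \eqref{eq:sections} and Lemma~\ref{lem:push},
\begin{equation}\label{eq:center}
\pi_!(v)=d+\tbinom r2(2g-2+|D|)+1+r(g-1)-d=N_D.
\end{equation}
We claim that every generator $a$ of weight $n$ satisfies
\begin{equation}\label{eq:generators}
\pi_!(\delta a)\in\sfC_{n-2},\qquad\pi_!(v\,\delta a)\equiv-n\,a\pmod{\sfC_{n-1}}.
\end{equation}
For $a=\psi_n(\gamma)$, formula \eqref{eq:dpsi} and Lemma~\ref{lem:push} give
\begin{align*}
\pi_!(\delta a)&\equiv n\bigl(\psi_{n-1}(\gamma)-\psi_{n-1}(\gamma)+0\bigr)=0&&\pmod{\sfC_{n-2}},\\
\pi_!(u\,\delta a)&\equiv n\bigl(0-\psi_n(\gamma)+\gamma_0\,y_0^{n-1}\pi_!(u)\bigr)\equiv-n\,a&&\pmod{\sfC_{n-1}}.
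\end{align*}
For $a=y_{p,i}$, formulas \eqref{eq:dy} and \eqref{eq:sections} give $\pi_!(\delta a)=1-1=0$ and $\pi_!(u\,\delta a)=-a$. In both cases we may replace $u$ by $v$. Indeed, $v-u+y_0$ lies in $\sfC_0(Z)$, and $\pi_!(y_0\,\delta a)=y_0\,\pi_!(\delta a)$ lies in $\sfC_{n-1}$. This proves \eqref{eq:generators}.

It suffices to prove the proposition for a monomial $m=a_1\cdots a_s$ of total weight $k$, as the case of smaller weight then follows. Each $\delta$ lowers the weight, so
\[
\rho^*m=\prod_j(a_j+\delta a_j)\equiv m+\sum_ja_1\cdots\delta a_j\cdots a_s\pmod{\sfC_{k-2}(Z)}.
\]
Apply $\pi_!$. From $\pi_!(1)=0$ and the first half of \eqref{eq:generators} we get $T(m)\in\sfC_{k-2}$. Next, multiply the same congruence by $v$ and apply $\pi_!$. From \eqref{eq:center} and the second half of \eqref{eq:generators} we get
\[
T(\frake\,m)-\frake\,T(m)=\pi_!(v\,\rho^*m)\equiv N_D\,m-k\,m\pmod{\sfC_{k-1}}.\qedhere
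\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowering}]
Lemma~\ref{lem:closure} gives an operator $\frakf$ on $H^*(\CM)$ of relative degree $-2$ with $\frakf(a)|_Y=T(a|_Y)$. Restriction to $Y$ is injective and maps $\sfC_k(\CM)$ onto $\sfC_k(Y)$. So $\frakf$ is a lowering operator with center $N_D$, by Proposition~\ref{prop:T}. Restriction also maps $\sfC_k(\CM)$ onto $\sfC_k(\CM_\mu)$. Hence the operator on $H^*(\CM_\mu)$ given by the last part of Lemma~\ref{lem:closure} is a lowering operator with the same center.
\end{proof}

\section{Proof of the $P=W$ conjectures}

\subsection{The classical case}\label{ssec:classical}
Assume $\gcd(r,d)=1$, and put $b=\binom r2$. Take $D=\{p\}$, so that $N_D=N+b$. Choose the parabolic weights so small that a parabolic Higgs bundle is stable exactly when the pair $(E,\theta)$ is.

The zero scheme $\wt M\subset\CM_0$ of $\res_p\theta$ is then the bundle of full flags in $\CE_p$ over $M$. We have maps over the Hitchin base
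\[
M\xleftarrow{\ q\ }\wt M\xrightarrow{\ \iota\ }\CM_0,
\]
and the three spaces have dimensions $2N$, $2N+b$ and $2N+2b$. As in \cite{HMMS}, put
\[
A=q_*\iota^*\colon H^*(\CM_0)\to H^*(M),\qquad B=\iota_*q^*\colon H^*(M)\to H^*(\CM_0).
\]

\begin{lem}\label{lem:AB}
The maps $A$ and $B$ have relative degree $0$ and commute with $\frake$. They satisfy $AB=\pm r!$ and
\[
B\,\sfC_k(M)\subset\sfC_{k+b}(\CM_0),\qquad A\,\sfC_{k+b}(\CM_0)\subset\sfC_k(M).
\]
\end{lem}

\begin{proof}
The maps $\iota^*$ and $\iota_*$ have relative degree $b$, and $q^*$ and $q_*$ have relative degree $-b$. We have $\iota^*\psi_n(\gamma)=q^*\psi_n(\gamma)$. By the projection formula, $A$ and $B$ commute with multiplication by every $\psi_n(\gamma)$, and in particular with $\frake$.

On $\CM_0$, the residue is a section of the rank $b$ bundle of endomorphisms of $\CE_p$ that are strictly triangular for the flag. Its zero scheme $\wt M$ is smooth of codimension $b$. So $B(1)=\iota_*1$ is the Euler class
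\[
\Delta=\prod_{i<j}(y_{p,i}-y_{p,j})\in\sfC_b
\]
of this bundle, which proves the first inclusion. Also $\iota^*\iota_*$ is multiplication by $\Delta$.

For a polynomial $\varphi$ in the $y_{p,i}$, the push-forward formula for a flag bundle reads
\[
q_*\varphi=\pm\,\Delta^{-1}\sum_{w\in\mathfrak S_r}\operatorname{sgn}(w)\,w\varphi.
\]
If $\varphi$ has degree $l$, this is a symmetric polynomial of degree $l-b$ in the $y_{p,i}$, whose power sums are the classes $\psi_n(\omega)$. This proves the second inclusion. Taking $\varphi=\Delta$ gives $AB=\pm r!$.
\end{proof}

\begin{thm}\label{thm:classical}
For all $m$ we have $P_mH^*(M)=\sfC_{m+N}H^*(M)=W_{2(m+N)}H^*(M^\Betti)$.
\end{thm}

\begin{proof}
Let $\frakf_0$ be the lowering operator on $H^*(\CM_0)$ from Theorem~\ref{thm:lowering}, and put $\frakf=(AB)^{-1}A\,\frakf_0\,B$. By Lemma~\ref{lem:AB}, the operator $\frakf$ has relative degree $-2$ and sends $\sfC_k$ into $\sfC_{k-2}$. The commutator $[\frake,\frakf]=(AB)^{-1}A\,[\frake,\frakf_0]\,B$ acts on $\Gr^\sfC_k$ by $k+b-N_D=k-N$.

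Apply Lemma~\ref{lem:trace} to $H^*(M)$ with $Q_m=\sfC_{m+N}$, $e=\frake$ and $f=\frakf$. The filtration $Q_\bullet$ is exhaustive by Theorem~\ref{thm:taut}. Condition (a) holds by Proposition~\ref{prop:ample} and Theorem~\ref{thm:RHL}, and we have just checked (b). For (c), use the grading \eqref{eq:splitting}, shifted by $N$. The class $\frake$ lies in $\sfC_2\cap H^2(M)$, and $\sfC_1\cap H^2(M)=0$, so $\frake$ is homogeneous of degree $2$.

We conclude that $P_m=\sfC_{m+N}$. The second equality is Theorem~\ref{thm:taut}.
\end{proof}

\subsection{The parabolic case}
Let $r$, $d$, $D$ and the generic weights be arbitrary again. By Proposition~\ref{prop:restriction}, the rings $H^*(\CM)$ and $H^*(\CM_\mu)$ are all identified, together with their Chern filtrations. Call this common ring $H$. By Theorem~\ref{thm:taut} for $\CM_0$, it is generated by tautological classes and has the grading \eqref{eq:splitting}.

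The only new point is that $\sfC_1\cap H^2$ need not vanish, so that an ample class need not be homogeneous. We correct this with the modifications at the points of $D$. A similar conjugation is used in \cite{HMMS}.

\begin{lem}\label{lem:conjugate}
Every class $\eta\in\frake+(\sfC_1\cap H^2)$ is homogeneous of degree $2$ for some ring grading of $H$ that splits $\sfC_\bullet$.
\end{lem}

\begin{proof}
Let $\sigma_{p,i}\colon Y\to Y$ be the restriction of $\rho$ to $Z_{p,i}\cong Y$. By Lemma~\ref{lem:pull} and \eqref{eq:sections}, the map $\sigma_{p,i}^*$ preserves the tautological subring of $H^*(Y)$, which is a copy of $H$. It acts as the identity on $\Gr^\sfC H$, fixes every $y_{q,j}$, and sends $\frake$ to $\frake+y_{p,i}-y_0$. So $\xi_{p,i}=\log\sigma_{p,i}^*$ is a derivation of $H$ with
\[
\xi_{p,i}\,\sfC_k\subset\sfC_{k-1},\qquad\xi_{p,i}(y_{q,j})=0,\qquad\xi_{p,i}(\frake)=y_{p,i}-y_0.
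\]
Since $\sum_iy_{p_0,i}=0$, the differences $y_{p,i}-y_0$ span $\sfC_1\cap H^2$. The exponentials of the linear combinations of the $\xi_{p,i}$ are ring automorphisms of $H$ that preserve $\sfC_\bullet$. By the formulas above, they induce all translations of the affine space $\frake+(\sfC_1\cap H^2)$.

The component of $\frake$ of degree $2$ in \eqref{eq:splitting} lies in this affine space. Choose an automorphism as above that sends this component to $\eta$, and use it to transport the grading.
\end{proof}

\begin{thm}\label{thm:parabolic}
Let $X=\CM$, or $X=\CM_\mu$ for any $\mu\in V$. Then $P_mH^*(X)=\sfC_{m+N_D}H^*(X)$ for all $m$. In particular,
\[
P_mH^*(\CM_0)=W_{2(m+N_D)}H^*(\CM_0^\Betti).
\]
\end{thm}

\begin{proof}
Let $\eta\in\frake+(\sfC_1\cap H^2)$ be relatively ample on $\CM$, and hence on $X$ (Proposition~\ref{prop:ample}). Let $\frakf$ be the lowering operator on $H^*(X)$ from Theorem~\ref{thm:lowering}. Multiplication by $\eta-\frake$ raises $\sfC_\bullet$ by at most one, so $[\eta-\frake,\frakf]$ acts by zero on $\Gr^\sfC_k$. Thus $[\eta,\frakf]$ acts there by $k-N_D$.

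Apply Lemma~\ref{lem:trace} with $Q_m=\sfC_{m+N_D}$, $e=\eta$ and $f=\frakf$. Condition (a) is Theorem~\ref{thm:RHL}, condition (b) was just checked, and condition (c) is Lemma~\ref{lem:conjugate}. This gives the first claim. The second follows from Theorem~\ref{thm:taut}.
\end{proof}

Theorems~\ref{thm:classical} and~\ref{thm:parabolic} are the theorem and the corollary of the introduction.

\end{document}
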